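\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\textbf{QED}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Op}{\mathcal{O}^{+}}
\newcommand{\jv}{\langle v\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short construction of covariant modified wave operators for two resonant
Klein-Gordon systems in $2$ space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Taflin's theorem that two quadratic
Klein-Gordon systems in the plane, with masses $m$ and $2m$, have smooth modified wave
operators which linearize the action of the Poincar\'e group. The proof uses an ordinary
differential equation along timelike rays and one Neumann series at infinity. It gives an
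explicit domain, optimal up to its boundary. We also show that, for one of the systems,
the uniqueness clause of the theorem needs a rate of decay.
\end{abstract}

\section{Introduction}
This note concerns the behavior as $t\to+\infty$ of real solutions of
\begin{equation}\label{I}
(\square+m^2)\varphi_1=0,\qquad(\square+4m^2)\varphi_2=\varphi_1^2
\end{equation}
and of
\begin{equation}\label{II}
(\square+m^2)\varphi_1=\varphi_1\varphi_2,\qquad(\square+4m^2)\varphi_2=0,
\end{equation}
where $x\in\R^2$ and $\square=\partial_t^2-\Delta$. The masses are resonant and free waves
decay like $1/t$, so the quadratic terms have a long range effect. Taflin
\cite[Theorem 4]{T} constructed $C^\infty$ modified wave operators for both systems, on
Schwartz data, which intertwine the linear and nonlinear actions of the Poincar\'e group.
Related results for (\ref{I}) are due to Sunagawa \cite{Su}. We know of no other proof of
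the full theorem. The one given here (Theorem \ref{main}) quotes only the leading term of
the stationary phase formula, for a compactly supported amplitude.

1) The construction in \cite{T} starts from a first approximation in Fourier variables.
It requires a bilinear stationary phase expansion based on \cite{FST}, normal form
estimates from \cite{ST93} and, for the Schwartz regularity, the theory of nonlinear
representations in \cite{ST95}. We need none of these. We solve the equations to all
orders in hyperbolic coordinates, where products are computed by multiplying
trigonometric polynomials. The remainder then decays so fast that a single Neumann series
gives existence, regularity and smooth dependence. This scheme is due to Lindblad and
Soffer \cite{LS}, for the cubic equation in one dimension. The expansion of free waves is
H\"ormander's \cite{H97}; see also Delort \cite{D}.

2) As in \cite{T}, covariance is deduced from uniqueness. Here the approximate solutions
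are exactly Lorentz covariant, so no error terms have to be computed for the boosts.
These arguments prove the theorem for (\ref{I}), and for (\ref{II}) when the free
component is small, which is the situation of the contraction argument in \cite{T}. Two
additions give the largest possible ball: a spectral splitting in one transport equation,
and a translation to the barycenter of the free wave. The latter is an instance of the
normalization by a moving frame \cite{FO}.

3) For (\ref{II}), the statement printed in \cite{T} needs three corrections: a sign, the
index of a norm, and the uniqueness class. They are described below, and Theorem
\ref{sharp} shows that the last two cannot be avoided.

\medskip
The substitution $\varphi\mapsto m^{-2}\varphi(\cdot/m)$ reduces everything to $m=1$. Put
$\omega_j=(j^2-\Delta)^{1/2}$, $V_j(t)=e^{it\omega_j}$ and
$a_j=\dot\varphi_j+i\omega_j\varphi_j$. This is the variable $a_{j,+}$ of \cite{T}, and
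$a_{j,-}$ is its conjugate. The systems become
\begin{equation}\label{ev}
\dot a_j=i\omega_ja_j+F_j(\varphi),\qquad\varphi_j=\omega_j^{-1}\im a_j,
\end{equation}
with $F=(0,\varphi_1^2)$ or $F=(\varphi_1\varphi_2,0)$. We regard $a$ and $\varphi$ as the
same solution. The phase spaces are $E=H^{-1/2}\oplus H^{-1/2}$ and
$E_\infty=\Sch\oplus\Sch$, where $\Sch=\Sch(\R^2,\mathbb C)$, both taken as real vector
spaces. Let $p$ be the index of the free component and $q$ the other index. The equation
for $\varphi_q$ is affine, with potential $W$:
\[
(p,q)=(1,2),\ W=0\ \text{ for (\ref{I})};\qquad
(p,q)=(2,1),\ W=\varphi_2\ \text{ for (\ref{II})}.
\]

Let $\hat h(\xi)=(2\pi)^{-1}\int e^{-i\xi x}h(x)\,dx$ and $\jv=(1+|v|^2)^{1/2}$. To
scattering data $f\in E_\infty$ we attach the amplitudes $A_j(v)=\hat f_j(jv)$. For
(\ref{II}) we set
\begin{equation}\label{L}
L(v)z=-\tfrac i4A_2(v)\bar z,\quad\lambda(v)=\tfrac14|A_2(v)|,\quad
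\gamma=\sup\lambda,\quad\kappa=\sup\jv|A_2(v)|.
\end{equation}
Thus $L$ is a symmetric real-linear map of $\mathbb C$ with eigenvalues $\pm\lambda$, and
$\gamma\le\kappa/4$. For (\ref{I}) we set $L=0$ and $\lambda=\gamma=\kappa=0$. The modified
amplitudes are $B_p=A_p$ and
\begin{equation}\label{B}
B_2(\rho,v)=A_2-\tfrac i8A_1^2\ln(1+2\rho)\ \text{ for (\ref{I})},\qquad
B_1(\rho,v)=(1+\rho)^LA_1\ \text{ for (\ref{II})}.
\end{equation}
The approximate solution of \cite{T} is
\begin{equation}\label{aplus}
a^{(+)}(t)=V(t)b(t),\qquad\hat b_j(t,jv)=B_j(t/\jv,v).
\end{equation}
(The operator $L$ is printed in \cite{T} with the opposite sign. Theorem 7 of \cite{T}
gives the sign used here, as does (\ref{prod}) below.) The asymptotic condition is
\begin{equation}\label{ac}
\lim_{t\to+\infty}t^\alpha\|a(t)-a^{(+)}(t)\|_E=0.
\end{equation}
A function $a\in C(\R,E)$ solves (\ref{ev}) and satisfies (\ref{ac}) with $\alpha=0$ if and
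only if it solves the integral equation of \cite{T},
\begin{equation}\label{int}
a(t)=a^{(+)}(t)-\int_t^\infty V(t-s)\big(F(\varphi(s))-V(s)\dot b(s)\big)\,ds,
\end{equation}
with an improper integral in $E$. To see this, differentiate $V(-t)a(t)-b(t)$.

We shall work on the open set
\[
\Op=\{f\in E_\infty:\gamma<1\}.
\]
For (\ref{I}) this is all of $E_\infty$. For (\ref{II}) it is
$\|\hat f_2\|_{L^\infty}<4m$ in the original units. The domain in \cite{T} is
$C\|f_2\|<1$, where $C\|f_2\|$ serves as an upper bound for $\gamma$, so it lies in $\Op$
for every constant that has this property. The norm printed there, that of $E_{(2),1}$, is
locally the $H^1$ norm of $\hat f_2$ and gives no such bound in the plane. The next norm,
that of $E_{(2),2}$, bounds both $\gamma$ and $\kappa$.

The connected Poincar\'e group $\mathcal P$ acts on functions of $y=(t,x)$ by
$R_g\varphi=\varphi\circ g^{-1}$. Let $U_g$ and $U^1_g$ be the induced actions on the data
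$a(0)$ of the nonlinear and of the free system. The points $w=(\jv,-v)$ form the unit
hyperboloid, which has the invariant measure $dv/\jv$. The free wave with datum $f_j$ is
$\frac j{2\pi}\im\int e^{ijy\cdot w}A_j\,dv/\jv$, where $y\cdot w$ is the Minkowski
product. Hence, for $gy=\Lambda y+d$,
\begin{equation}\label{U1}
U^1_g:\ A_j(w)\longmapsto e^{-ijd\cdot w}A_j(\Lambda^{-1}w).
\end{equation}
This is a smooth action on $E_\infty$, and it preserves $\gamma$ and $\Op$.

\section{Main Results}
For $t\ge1$ we use the norms
\[
\|h\|_{k,t}=\sum_{|\nu|,|\nu'|\le k}\|(x/t)^{\nu'}\partial_x^\nu h\|_{L^2}.
\]
They define Banach spaces $\Sigma_k$ whose intersection is $\Sch$. By Plancherel's theorem
and Leibniz's rule,
\begin{equation}\label{M}
\|\omega_j^{-1}h\|_{k,t}+\|V_j(\tau)h\|_{k,t}\le C_k\|h\|_{k,t}\qquad(|\tau|\le t).
\end{equation}
Let $X_{k,N}$ and $Y_k$ be the Banach spaces of continuous functions on $[1,\infty)$, with
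values in $\Sigma_k$ and in real $C^k_b(\R^2)$, normed by $\sup t^N\|r(t)\|_{k,t}$ and
$\sup t\|W(t)\|_{C^k_b}$ respectively.

\begin{theorem}\label{cauchy}
Each datum $a(t_0)\in E_\infty$ gives a unique solution $a\in C^\infty(\R,E_\infty)$ of
(\ref{ev}), and $(t,a(t_0))\mapsto a(t)$ is $C^\infty$.
\end{theorem}
\textbf{Proof:} The component $a_p$ is explicit. Duhamel's formula for $a_q$ is a linear
Volterra equation in $C([-T,T],\Sigma_k)$, whose kernel and source are continuous
polynomials in the datum. Its Neumann series converges for all data and is smooth in them.
Here $k$ and $T$ are arbitrary, and (\ref{ev}) supplies the time derivatives. \qed

\medskip
Inside the forward light cone write $(t,x)=\rho(\jv,-v)$, and let $D=\rho\partial_\rho$.
Then
\[
\partial_t=\jv(\partial_\rho-\rho^{-1}v\cdot\nabla_v),\qquad
\nabla_x=v\,\partial_\rho-\rho^{-1}\big(\nabla_v+v\,(v\cdot\nabla_v)\big),
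\]
and $\square(\rho^{-1}u)=\rho^{-1}(\partial_\rho^2-\rho^{-2}\Delta_H)u$, where
$\Delta_H=\Delta_v+(v\cdot\nabla_v)^2+v\cdot\nabla_v$ is the Laplacian of the hyperboloid.
So $\varphi=u/\rho$ is a solution where all the quantities
\[
\Err_j(u)=(\partial_\rho^2+j^2-\rho^{-2}\Delta_H)u_j-\rho^{-1}F_j(u)
\]
vanish. Let $S^\mu$ be the space of smooth $c(\rho,v)$, $\rho\ge1$, such that
$\rho^{-\mu}D^nc(\rho,\cdot)$ is bounded in $\Sch$ for each $n$. Let $\T^\mu$ be the space
of real finite sums $\sum_{l\in\mathbb Z}e^{il\rho}c_l$ with $c_l\in S^\mu$. We always treat
such a sum as the list of its coefficients.

Fix a smooth $\chi$, equal to $0$ for $\rho\le1$ and to $1$ for $\rho\ge2$. Put
$[u]=\chi(\rho)\rho^{-1}u$, extended by zero to $\R^3$. Powers of $\jv=t/\rho$ are absorbed
by the rapid decrease in $v$, and $[u]$ is supported in $|x|\le t$. Therefore, for $t\ge1$,
\begin{equation}\label{lift}
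u\in\T^\mu\ \Longrightarrow\ |\partial_{t,x}^\nu[u]|\le C_\nu t^{\mu-1},\qquad
\|\partial_{t,x}^\nu[u](t)\|_{k,t}\le C_{\nu,k}t^\mu.
\end{equation}
Moreover, $(\square+j^2)[u_j]-F_j([u])$ differs from $[\Err_j(u)]$ only where
$1\le\rho\le2$. The difference therefore obeys the bounds in (\ref{lift}) for every $\mu$.

Duhamel's formula for the derivative of an exponential gives
\begin{equation}\label{exp}
|\partial_v^\nu e^{sL(v)}|\le C_\nu(1+|s|)^{|\nu|}e^{|s|\lambda(v)},\qquad s\in\R.
\end{equation}
It follows from (\ref{B}) and (\ref{aplus}) that, for every $\beta>\gamma$,
\begin{equation}\label{b}
B_q\in S^\beta,\qquad t^{n-\beta}\partial_t^nb(t)\ \text{is bounded in $E_\infty$ for
$t\ge1$ and each $n$.}
\end{equation}
For $f\in\Op$, we let $\beta$ be any number with
\begin{equation}\label{beta}
\gamma<\beta<1,\qquad\text{and }\beta>3/4\text{ if }\gamma\ge1/4.
\end{equation}
Fix a smooth $\eta(\lambda)$, equal to $0$ for $\lambda\le1/4$ and to $1$ for
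$\lambda\ge1/3$, and let $Q=\eta(\lambda)(1-L/\lambda)/2$. This is a cut-off projection on
the negative eigenspace of $L$. It vanishes if $\gamma<1/4$.

The next two lemmas provide approximate solutions of every order.

\begin{lemma}\label{ode}
Let $f\in\Op$ and $c\in S^\mu$. The equation $(D-L)z=c$ has the following solution
$z\in S^\mu$.\\
i) If $\mu<-\gamma$,
\[
z(\rho)=-\int_\rho^\infty(\rho/\sigma)^Lc(\sigma)\,\frac{d\sigma}\sigma.
\]
ii) If $\mu=\beta-1$, and $c$ also obeys the estimates of $S^{-1/2}$ where
$\lambda(v)\le1/3$,
\[
z(\rho)=\int_1^\rho(\rho/\sigma)^LQc(\sigma)\,\frac{d\sigma}\sigma
-\int_\rho^\infty(\rho/\sigma)^L(1-Q)c(\sigma)\,\frac{d\sigma}\sigma.
\]
\end{lemma}
\textbf{Proof:} The equation controls $D^nz$, so only $v$-derivatives need estimating.
Statement (i) follows from (\ref{exp}). In (ii), the bounds on the kernels below hold also
for their $v$-derivatives, with any $\varepsilon>0$.

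The first kernel is $(\sigma/\rho)^\lambda Q=O((\sigma/\rho)^{1/4-\varepsilon})$. This gives
$O(\rho^{\beta-1})$, because either $Q=0$ or $\beta>3/4$. The second kernel is
$(\rho/\sigma)^\lambda(1-Q)=O(1)$ where $\lambda>1/3$. Elsewhere it is
$O((\sigma/\rho)^{1/3+\varepsilon})$, but there $c=O(\sigma^{\min(\mu,-1/2)})$. In both
cases the integral converges and is $O(\rho^\mu)$. \qed

\begin{lemma}\label{approx}
Let $f\in\Op$, $\beta_p=0$ and $\beta_q=\beta$. There is a sequence $u^n$, independent of
$\beta$, such that $u^0_j=\re(e^{ij\rho}B_j)$ and
\begin{equation}\label{un}
u^{n+1}_j-u^n_j\in\T^{\beta_j-n-1},\qquad\Err_j(u^n)\in\T^{\beta_j-n-1}\qquad(n\ge0).
\end{equation}
The coefficients are $C^\infty$ functions of $f$ in these classes, and $u_p^n$ is a linear
function of $f_p$ alone. The maps $f\mapsto[u^n]$ commute with Lorentz transformations.
\end{lemma}
\textbf{Proof:} For $c\in S^\mu$ we have, with some $c'\in S^{\mu-2}$,
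\begin{equation}\label{lin}
(\partial_\rho^2+j^2-\rho^{-2}\Delta_H)(e^{il\rho}c)
=e^{il\rho}\big((j^2-l^2)c+2il\rho^{-1}Dc+c'\big).
\end{equation}
For (\ref{I}) and (\ref{II}) respectively,
\begin{equation}\label{prod}
\begin{split}
(u_1^0)^2&=\tfrac12\re(e^{2i\rho}A_1^2)+\tfrac12|A_1|^2,\\
u_2^0\re(e^{i\rho}z)&=\re\big(2ie^{i\rho}Lz+\tfrac12e^{3i\rho}A_2z\big).
\end{split}
\end{equation}
Call the terms of $\Err_j$ with $l=\pm j$ resonant. We prove (\ref{un}) by induction,
together with the assertion that the resonant part of $\Err_j(u^n)$ lies in
$\T^{\beta_j-n-2}$. For $n=0$ the assertions on $\Err_j$ follow from (\ref{lin}) and
(\ref{prod}), since $4iDB_2-\frac12A_1^2\in S^{-1}$ for (\ref{I}) and
$(D-L)B_1\in S^{\beta-1}$ for (\ref{II}).

To pass from $n$ to $n+1$, we correct first $u_p$ and then $u_q$. Each is corrected in two
moves, with $\mu=\beta_j-n-1$.

(a) For every nonresonant term $e^{il\rho}c_l$ of $\Err_j$, subtract
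$e^{il\rho}c_l/(j^2-l^2)$ from $u_j$. By (\ref{lin}), we now have $\Err_j\in\T^{\mu-1}$.

(b) Write the resonant part of the new $\Err_j$ as $-\rho^{-1}\re(2ije^{ij\rho}c)$, with
$c\in S^\mu$. Add $\re(e^{ij\rho}z)$ to $u_j$, where $z\in S^\mu$ solves $(D-L)z=c$. Here
$L$ is replaced by $0$ if $j=p$. By (\ref{lin}), (\ref{prod}) and $u_p-u_p^0\in\T^{-1}$, the
error $\Err_j$ stays in $\T^{\mu-1}$ and its resonant part drops to $\T^{\mu-2}$.

The correction of $u_p$ changes $\Err_q$ by an element of $\T^{\beta-n-2}$, which preserves
the induction hypothesis. The correction of $u_q$ does not affect $\Err_p$.

In (b) we use Lemma \ref{ode}(i), except for system (\ref{II}) with $j=1$ and $n=0$, where
we use (ii). Its extra hypothesis holds there. Indeed, $\rho c$ is then obtained from $B_1$
and $\bar B_1$ by applying $D$ and $\Delta_H$ and by multiplying with factors of order $0$.
By (\ref{exp}), $B_1$ obeys the estimates of $S^{1/2}$ where $\lambda\le1/3$.

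Every operation used commutes with the isometries of the hyperboloid, so (\ref{U1}) gives
the Lorentz covariance. Finally, $e^{sL(v)}$ and $Q(v)$ are smooth functions of the number
$A_2(v)$. A derivative in $f$ therefore acts like a derivative in $v$, at the cost of a
seminorm of the direction. The constants are locally uniform in $f$, and (\ref{beta}) is an
open condition. So all derivatives in $f$ obey the same estimates, and smoothness follows
from Taylor's formula. \qed

\medskip
We can now prove the main result. It uses two facts about linear equations, Theorems
\ref{back} and \ref{free}, which are proved in Section \ref{linear}.

\begin{theorem}\label{main}
For each of the systems (\ref{I}) and (\ref{II}) there is a $C^\infty$ map
$\Omega_+:\Op\to E_\infty$ with the following properties. Let $f\in\Op$, and let
$a\in C^\infty(\R,E_\infty)$ be the solution with $a(0)=\Omega_+(f)$.\\
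i) The solution $a$ satisfies (\ref{int}). It satisfies (\ref{ac}) for all
$\alpha<\min(1/4,1-\gamma)$, and for all $\alpha<1-\gamma$ if $\gamma<1/4$.\\
ii) If $\kappa<4/5$, then $a$ is the only solution in $C(\R,E)$ that satisfies (\ref{ac})
with $\alpha=\kappa$. For (\ref{I}), this is uniqueness with $\alpha=0$ for all $f$.\\
iii) $U_g(\Omega_+(f))=\Omega_+(U^1_gf)$ for all $g\in\mathcal P$.
\end{theorem}
\textbf{Proof:} Put $\varphi^n=[u^n]$, $a^n_j=(\partial_t+i\omega_j)\varphi^n_j$ and
$e^n_j=(\square+j^2)\varphi^n_j-F_j(\varphi^n)$. By (\ref{lift}) and (\ref{un}),
$e^n_j\in X_{k,n}$ for all $k$.

In the notation of Theorem \ref{free}, definition (\ref{aplus}) says that
$\varphi_j^0(t)=\phi_{b_j(t)}(t)$. Apply that theorem at time $t$ with $h=b_j(t)$. The
remaining terms of $a^n_j$ come from $\phi_{\dot b_j(t)}(t)$ and from $u^n_j-u^0_j$. Thus
(\ref{lift}), (\ref{b}) and (\ref{un}) give
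\begin{equation}\label{match}
\|a^n(t)-a^{(+)}(t)\|_{L^2}=O(t^{\beta-1}).
\end{equation}

\emph{Step 1: the free component.} Let $a_p=V_pf_p$. The difference $a_p-a_p^n$ solves
(\ref{r}) with $W=0$ and $G=-e^n_p$, and it tends to zero by (\ref{match}). By Theorem
\ref{back}, it lies in $X_{k,n-1}$ for large $n$, with linear and continuous dependence on
$f_p$. So does $\varphi_p-\varphi_p^n$. Sobolev's inequality and (\ref{lift}) now give
\begin{equation}\label{decay}
\|\varphi_p(t)-[u_p^0](t)\|_{C^k_b}\le C_kt^{-2},
\end{equation}
where $C_k$ is a continuous seminorm of $f_p$. By linearity this holds for all
$f_p\in\Sch$. In particular $f\mapsto W\in Y_k$ is linear and continuous, and
$\|W(t)\|_{L^\infty}\le\kappa/t+C/t^2$.

\emph{Step 2: the other component.} The function $a_q=a^n_q+r^n$ completes $a_p$ to a
solution on $t\ge1$ exactly when $r^n$ solves (\ref{r}) with
\[
G=F_q(\tilde\varphi^n)-F_q(\varphi^n)-e^n_q,\qquad
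\tilde\varphi^n_p=\varphi_p,\quad\tilde\varphi^n_q=\varphi^n_q.
\]
The difference of the first two terms is $\varphi_p-\varphi^n_p$ times a function that is
bounded with all its $x$-derivatives. Hence $G\in X_{k,n-1}$, smoothly in $f$. Given $k$,
take $n>\kappa+2$ so large that Theorem \ref{back}(i) applies with $N=n-2$. This is possible
because $W$ does not depend on $n$. We obtain $r^n\in X_{k,n-2}$, smooth in $f$ near any
given point of $\Op$.

The solutions obtained from two choices $(k,n)$ and $(k',n')$, with $n\le n'$, differ by
$O(t^{2-n})$ in $L^2$. By Theorem \ref{back}(ii) they coincide. Hence $a(1)$ lies in
$E_\infty$ and is a $C^\infty$ function of $f$. Theorem \ref{cauchy} extends the solution to
all times. We denote the resulting field $\varphi$ by $\Phi(f)$.

By (\ref{match}), $\Phi(f)$ has property (i). If $\kappa<4/5$, then $\gamma<1/5$ and
$\kappa<1-\gamma$, so (\ref{ac}) holds with $\alpha=\kappa$. Any other such solution has the
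same free component, because $V_p$ is unitary. It has the same $q$-component by Theorem
\ref{back}(ii) and, for $t\le1$, by Gr\"onwall's lemma. This is (ii).

\emph{Step 3: Lorentz transformations.} Let $\Lambda_s$ be a one-parameter group of Lorentz
transformations, generated by the linear vector field $Z$. Put $f_s=U^1_{\Lambda_s}f$. The
solutions $\Phi(f_s)\circ\Lambda_s$ all have the same free component. So the derivative
$\psi$ of their $q$-component at $s=0$ satisfies $(\square+q^2)\psi=W\psi$.

By Lemma \ref{approx}, $\varphi^n(f_s)\circ\Lambda_s$ does not depend on $s$. Hence, for
$t\ge1$,
\[
\psi=(Z+\partial_s)\,\omega_q^{-1}\im r^n(f_s)\big|_{s=0}.
\]
Take $k=3$ in Step 2, and use (\ref{r}) to express time derivatives. This gives
$\|(\partial_t+i\omega_q)\psi\|_{L^2}=O(t^{3-n})$ for all large $n$. By Theorem
\ref{back}(ii) and Gr\"onwall's lemma, $\psi=0$. As $f$ is arbitrary, the group law shows
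that $\Phi(f_s)\circ\Lambda_s$ is constant in $s$. Therefore
\begin{equation}\label{lor}
\Phi(U^1_\Lambda f)=R_\Lambda\Phi(f)
\end{equation}
for all $f\in\Op$ and all $\Lambda$ in the connected Lorentz group.

\emph{Step 4: translations.} The translation by $d=(d_0,d')$ multiplies $A_j$ by
$e^{-ijd\cdot w}$. It leaves $\gamma$ and $\kappa$ unchanged and, by (\ref{L}) and
(\ref{B}), multiplies $B_j$ by the same factor. So the approximate solution for $U^1_df$ is
$V(t)U^1_db(t)$. The translate of the approximate solution for $f$ is
$V(t)U^1_db(t-d_0)$. By (\ref{b}), these differ by $O(t^{\beta-1})$. Thus
\begin{equation}\label{tr}
R_d\Phi(f)\ \text{has property (i) for the data }U^1_df.
\end{equation}
By (ii), it follows that $R_d\Phi(f)=\Phi(U^1_df)$ if $\kappa<4/5$. For (\ref{I}) the proof
is complete: we let $\Omega_+(f)$ be the datum of $\Phi(f)$ at $t=0$.

\emph{Step 5: all of $\Op$ for system (\ref{II}).} For $f_2\ne0$ define the barycenter
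\[
d(f)=\int_{\R^3}y\,\varphi_2(y)^6\,dy\Big/\int_{\R^3}\varphi_2(y)^6\,dy.
\]
By (\ref{M}), (\ref{decay}) and time reversal, $(1+|t|)\|\varphi_2(t)\|_{L^\infty}$,
$\|\varphi_2(t)\|_{L^2}$ and $(1+|t|)^{-1}\|x\varphi_2(t)\|_{L^2}$ are bounded by a
continuous seminorm of $f_2$. Hence $\int(1+|y|)\varphi_2^6\,dx=O((1+|t|)^{-3})$, and both
integrals are continuous polynomials in $f_2$. So $d(f)$ is smooth, and a change of
variables gives $d(U^1_gf)=g\,d(f)$.

Let $\Omega_+(f)$ be the datum at $t=0$ of
\[
\Psi(f)=R_{d(f)}\Phi(U^1_{-d(f)}f)\ \text{ if }f_2\ne0,\qquad
\Psi(f)=\Phi(f)\ \text{ if }f_2=0.
\]
By Step 4, $\Psi=\Phi$ on the open set $\kappa<4/5$, which contains all data with $f_2=0$.
So $\Omega_+$ is $C^\infty$ on $\Op$, by Theorem \ref{cauchy}, and (ii) holds. Property (i)
follows from (\ref{tr}).

For $f_2=0$, property (iii) is contained in Steps 3 and 4. Otherwise let $d=d(f)$, and let
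$\Lambda$ be the linear part of $g$. Since $gy-gd=\Lambda(y-d)$, formula (\ref{lor}) gives
\[
\Psi(U^1_gf)=R_{gd}\,\Phi(U^1_\Lambda U^1_{-d}f)=R_{gd}R_\Lambda\Phi(U^1_{-d}f)=R_g\Psi(f),
\]
where $R_{gd}$ is the translation by the vector $gd$. \qed

\medskip
The last result of this section is not used in the proof above. Its first part shows that
uniqueness with $\alpha=0$, asserted in \cite{T} for both systems, is false for (\ref{II}).
We do not claim that the rate $\kappa$ in Theorem \ref{main}(ii) is the best one, and we
make no uniqueness claim for $\kappa\ge4/5$. The second part shows that the domain cannot
extend beyond $\gamma=1$. In particular, it cannot be a ball in the norm of $E_{(2),1}$.

\begin{theorem}\label{sharp}
Consider system (\ref{II}).\\
i) If $f\in\Op$ and $f_2\ne0$, then infinitely many solutions in $C^\infty(\R,E_\infty)$
satisfy (\ref{ac}) with $\alpha=0$.\\
ii) If $f_2\in\Sch$ and $\gamma>1$, then for some $f_1\in\Sch$ no solution in $C(\R,E)$
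satisfies (\ref{ac}) with $\alpha=0$.
\end{theorem}
\textbf{Proof:} i) Fix $\alpha>0$ as in Theorem \ref{main}(i); it depends only on $f_2$.
Choose $0\ne A_1'\in C_c^\infty$, supported where $0<\lambda<\alpha$, with
$LA_1'=-\lambda A_1'$. Then $B_1'=(1+\rho)^{-\lambda}A_1'$, so the norm of $b'_1(t)$ tends to
zero, but more slowly than $t^{-\alpha}$. The solution $a'$ for the data $(f_1',f_2)$
therefore has $a_1'\ne0$ and $a_1'(t)\to0$. Any real multiple of $a_1'$ can be added to
$a_1$.

ii) Let $0<4\varepsilon<\min(1,\gamma-1)$ and $\beta=\gamma+\varepsilon$. Choose
$0\ne A_1\in C_c^\infty$, supported where $\lambda>\gamma-\varepsilon$, with
$LA_1=\lambda A_1$. Suppose that a solution exists. Its second component is free, with datum
$f_2$. Put $\phi=\omega_1^{-1}\im a_1^{(+)}$. Then $\psi=\varphi_1-\phi$ tends to zero in
$L^2$, and
\[
(\square+1)\phi=\omega_1^{-1}\im V_1(t)(2i\omega_1\dot b_1+\ddot b_1).
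\]
By Theorem \ref{free} and (\ref{b}), this is $[\re(2ie^{i\rho}\partial_\rho B_1)]$ up to
$O(t^{\beta-2})$ in $L^2$. Using also (\ref{decay}), we have
$\varphi_2\phi=[\rho^{-1}u_1^0u_2^0]$ up to the same error. So (\ref{prod}) gives
\[
(\square+1-\varphi_2)\psi=H+O_{L^2}(t^{\beta-2}),\qquad
H=[\re(e^{3i\rho}A_2B_1)/(2\rho)].
\]
By (\ref{lift}), $H$ and its derivatives are $O(t^{\beta-1})$ in $L^2$. Integrate the
equation against $\zeta(t-T)H$, where $0\le\zeta\in C_c^\infty$ and $\zeta\ne0$, and move the
derivatives off $\psi$. This gives
\[
\int\zeta(t-T)\|H(t)\|_{L^2}^2\,dt=O(T^{\beta-1}+T^{2\beta-3}).
\]
On the other hand, $B_1=(1+\rho)^\lambda A_1$ and $\rho^{-2}dx=\jv^{-2}dv$ at fixed $t$. So,
for large $t$,
\[
\|H(t)\|^2_{L^2}\ge c\,t^{2(\gamma-\varepsilon-1)}
\int|A_1|^2\cos^2\big(3t/\jv+\arg(A_1A_2)\big)\,dv
\]
with $c>0$. The last integral tends to $\frac12\|A_1\|_{L^2}^2$ by the Riemann-Lebesgue
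lemma. This is a contradiction, since $2(\gamma-\varepsilon-1)$ exceeds both $\beta-1$ and
$2\beta-3$. \qed

\section{Linear K-G equations}\label{linear}
It remains to prove the two linear results. Fix $j\in\{1,2\}$ and write $\omega=\omega_j$
and $V=V_j$. The first result concerns the equation
\begin{equation}\label{r}
\dot r=i\omega r+W\omega^{-1}\im r+G,\qquad t\ge1.
\end{equation}

\begin{theorem}\label{back}
i) For each $k$ there is $C_k$ such that, if $W\in Y_k$, $N>k+C_k\|W\|_{Y_k}$ and
$G\in X_{k,N+1}$, then (\ref{r}) has a solution $r\in X_{k,N}$ which is a $C^\infty$ function
of $(W,G)$.\\
ii) Let $G=0$ and $\|W(t)\|_{L^\infty}\le\kappa/t+C/t^2$. If
$r\in C([1,\infty),H^{-1/2})$ is a solution and $t^\kappa\|r(t)\|_{H^{-1/2}}\to0$, then
$r=0$.
\end{theorem}
\textbf{Proof:} i) For $1\le t\le s$, inequality (\ref{M}) gives
\[
\|V(t-s)h\|_{k,t}\le(s/t)^k\|V(t-s)h\|_{k,s}\le C(s/t)^k\|h\|_{k,s}.
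\]
So $(JG)(t)=-\int_t^\infty V(t-s)G(s)\,ds$ maps $X_{k,N+1}$ to $X_{k,N}$ with norm at most
$C/(N-k)$. The operator $K_Wr=J(W\omega^{-1}\im r)$ is linear in $W$, and its norm on
$X_{k,N}$ is at most $C_k\|W\|_{Y_k}/(N-k)<1$. Take $r=(1-K_W)^{-1}JG$.

ii) Use the norm $\|h\|=\|\omega^{-1/2}h\|_{L^2}$. Then $V$ is unitary and, since
$\omega\ge1$, we have $\|W\omega^{-1}\im r\|\le\|W\|_{L^\infty}\|r\|$. Gr\"onwall's lemma
gives $\|r(t)\|\le e^C(T/t)^\kappa\|r(T)\|$ for $T\ge t$. Let $T\to\infty$. \qed

\medskip
The second result is the leading term of H\"ormander's expansion \cite[Section 7.2]{H97}.
We derive it by Cook's method from the following form of stationary phase
\cite[Section 7.7]{H83}. Let $h_0\in C_c^\infty(\R^2)$, and let the smooth real phase
$\Theta$ have a single critical point $\xi_0$, with positive definite Hessian. Then
\begin{equation}\label{sp}
\frac1{2\pi}\int e^{it\Theta}h_0\,d\xi
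=\frac{i\,e^{it\Theta(\xi_0)}h_0(\xi_0)}{t\,(\det\Theta''(\xi_0))^{1/2}}+O(t^{-2}).
\end{equation}
If there is no critical point in the support of $h_0$, the integral is $O(t^{-2})$. Both
bounds are locally uniform in parameters.

\begin{theorem}\label{free}
For $h\in\Sch$ let $\phi_h=[\re(e^{ij\rho}\hat h(jv))]$. There is a continuous seminorm
$|\cdot|_*$ on $\Sch$ such that
\[
\|V(t)h-(\partial_t+i\omega)\phi_h(t)\|_{L^2}\le|h|_*/t,\qquad t\ge1.
\]
\end{theorem}
\textbf{Proof:} By (\ref{lin}) and (\ref{lift}),
$\|(\square+j^2)\phi_h(t)\|_{L^2}\le|h|_*/t^2$ for some seminorm. Hence
$V(-t)(\partial_t+i\omega)\phi_h(t)$ converges in $L^2$, at the rate $|h|_*/t$, to a limit
$\tilde h$ which depends continuously on $h$. By density, it suffices to show that
$\tilde h=h$ when $\hat h\in C_c^\infty$.

For $|x|<t$, the phase $\Theta=\xi\cdot x/t+(j^2+|\xi|^2)^{1/2}$ has the single critical
point $\xi_0=jv$. There $t\Theta=j\rho$ and $\det\Theta''=j^{-2}\jv^{-4}$. For $|x|\ge t$,
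the gradient of $t\Theta$ is at least $c|x|$ on the support of $\hat h$, and we integrate by
parts twice. Together with (\ref{sp}) this gives
\[
V(t)h=ij\jv\rho^{-1}e^{ij\rho}\hat h(jv)+O((t+|x|)^{-2}),
\]
where the first term is taken to be zero outside the cone. The error is $O(1/t)$ in $L^2$.
Taking real parts, we get $\re V(t)h-\partial_t\phi_h\to0$ in $L^2$. Replacing $h$ by
$\omega^{-1}h$ and taking imaginary parts, we get $\omega^{-1}\im V(t)h-\phi_h\to0$ in
$L^2$. So $V(t)h-(\partial_t+i\omega)\phi_h\to0$ in $H^{-1}$, and $\tilde h=h$. \qed

\end{document}
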